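# The shadow kink and the Hastings–McLeod solution from two Riccati equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of all three theorems of Clerc, Dávila, Kowalczyk, Smyrnelis and Vidal-Henriquez on the shadow kink and the second Painlevé equation. Completing a square reduces the location of the kink to a linear inequality, with the solution of one Riccati equation as the only competitor. A second Riccati equation gives the asymptotics $y\sim\operatorname{Ai}$ with the exact constant, which the original proof imports from Hastings and McLeod. No result on Painlevé equations is assumed.

## 1. The theorems

Assume, as in [1]:

- $\mu\in C^1(\mathbb R)\cap L^\infty(\mathbb R)$ is even, $\mu'<0$ on $(0,\infty)$, and $\mu(\xi)=0$ for some $\xi>0$.
- $f\in C(\mathbb R)\cap L^1(\mathbb R)\cap L^\infty(\mathbb R)$ is odd, and $f>0$ on $(0,\infty)$.

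Fix $a\ge0$. For small $\epsilon>0$, let $v=v_\epsilon$ be any minimizer in $H^1(\mathbb R)$ of
$$E(u)=\int_{\mathbb R}\Big(\frac\epsilon2u'^2-\frac{\mu u^2}{2\epsilon}+\frac{u^4}{4\epsilon}-afu\Big)dx .$$
It is a $C^2$ solution of $\epsilon^2v''+\mu v-v^3+\epsilon af=0$. The function $\hat v(x)=-v(-x)$ is also a minimizer. Write
$$\mu_\pm=\max(\pm\mu,0),\qquad \kappa=-\mu'(\xi),$$
$$K_m(t)=\sqrt m\tanh\big(t\sqrt{m/2}\big),\qquad \sigma_z(x)=\operatorname{sgn}(x-z)\sqrt{\mu_+(x)},$$
$$a^*=\sup_{-\xi\le x<0}\frac{\sqrt2\,\big(\mu(0)^{3/2}-\mu(x)^{3/2}\big)}{3\int_x^0|f|\sqrt\mu},\qquad
a_*=\inf_{-\xi<x\le0}\frac{\sqrt2\,\mu(x)^{3/2}}{3\int_{-\xi}^x|f|\sqrt\mu}.$$
Limits of rescaled functions are taken in $C^1_{\rm loc}$.

**Theorem A** ([1, Theorem 1.1]). *The following hold as $\epsilon\to0$.*

1. *If $a=0$, then $v$ is even and, up to sign, positive. With this sign, $v(x+\epsilon t)\to\sqrt{\mu_+(x)}$ for every $x$.*
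2. *If $a>0$, then $v$ has exactly one zero $\bar x$, the sign of $v(x)$ is that of $x-\bar x$, and $|\bar x|\le\xi+O(\epsilon^{2/3})$.*
3. *If $a>a^*$, then $\bar x\to0$, $v(\bar x+\epsilon t)\to K_{\mu(0)}(t)$, and $v(x+\epsilon t)\to\sigma_0(x)$ for every $x\neq0$.*
4. *We have $0<a_*<\infty$. If $0<a<a_*$, then, up to replacing $v$ by $\hat v$, we have $\bar x\to-\xi$ and $v(x+\epsilon t)\to\sqrt{\mu_+(x)}$ for every $x$. If $f=-\mu'/2$, then $a_*=a^*=\sqrt2$.*

A solution on $\mathbb R$ of
$$y''=sy+2y^3+\alpha\tag{P}$$
is *minimal* if no compactly supported perturbation lowers $\int(\frac12y'^2+\frac12sy^2+\frac12y^4+\alpha y)$. By density, smooth and $H^1$ perturbations give the same notion.

**Theorem B** ([1, Theorem 1.2]). *Let*
$$w^\pm(s)=\pm2^{-1/2}(\kappa\epsilon)^{-1/3}\,v\big(\pm\xi\pm\epsilon^{2/3}\kappa^{-1/3}s\big).$$
*Every sequence $\epsilon\to0$ has a subsequence along which $w^\pm$ converges to a minimal solution of* (P) *that is bounded at $+\infty$. Here $\alpha=-af(\xi)/(\sqrt2\kappa)$.*

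**Theorem C** ([1, Theorem 1.3]). *Let $\alpha\le0$.*

1. *Equation* (P) *has exactly one nonnegative minimal solution $y$. It satisfies $y>0$, $y'<0$, and $y\sim\sqrt{|s|/2}$ at $-\infty$. At $+\infty$, $y\sim|\alpha|/s$ if $\alpha<0$, and $y\sim\operatorname{Ai}(s)$ if $\alpha=0$.*
2. *If $\alpha<0$ and a minimal solution $y$ has a zero, then $y\sim|\alpha|/s$ at $+\infty$ and $y\sim-\sqrt{|s|/2}$ at $-\infty$.*

Theorems B and C immediately give [1, Corollary 1.4]. If $v\ge0$ on $[0,\infty)$, then $w^+$ converges to the solution in C(1). The same holds for $w^-$ if $v\le0$ on $(-\infty,0]$.

## 2. Earlier proofs and what is new

The only complete proof of these theorems that I know is the one in [1]. Its method for Theorem A, matching piecewise test functions with lower bounds, is still the one used in the recent extension [2]. Building on [1], Sourdis [3] proved the two-sided estimate $|\bar x|=\xi+O(\epsilon^{2/3})$ for $0<a<a_*$, assuming that $\mu$ and $f$ are $C^2$ near $\pm\xi$. He deduced that the solutions in C(2) exist for $-\frac12<\alpha<0$. These later results are neither used nor reproved here.

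For $\alpha=0$, the positive solution of (P) is due to Hastings and McLeod [4]. They used shooting, and identified the constant in $y\sim\operatorname{Ai}$ through an integral equation from inverse scattering. Karali and Sourdis [5] gave an existence proof by sub- and supersolutions. Riemann–Hilbert methods give the asymptotics, including the constant, and the absence of real poles [6, 7]. Troy [8] treated $\alpha\ne0$ by shooting.

The contribution of this paper is a simpler proof. The changes are as follows.

| Step | In [1] | Here |
|---|---|---|
| Lower energy bound | Blow-up at the zero, Fatou's lemma and the kink energy | Drop two nonnegative terms from the identity (4) |
| Upper energy bound | Two glued test functions, with three and five pieces, estimated term by term | One Riccati solution, for which the square in (4) vanishes |
| A priori bounds | Two lemmas, the second a long convexity argument | One barrier, valid at every scale |
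| Algebraic asymptotics and monotonicity | Nine properties of the roots of a cubic, then convexity arguments for each branch | The lemmas already used for Theorem A, and two maximum principle arguments |
| Uniqueness and $y\sim\operatorname{Ai}$ for $\alpha=0$ | Quoted from the classification in [4] | A Wronskian, and a Riccati equation with one Laplace integral |

The main new steps are the Riccati competitor in §4.4 and the argument of §6. The statements also improve slightly on [1]:

- A(2) has $\epsilon^{2/3}$ in place of $\epsilon^{1/2}$, with no extra regularity.
- Boundedness at $+\infty$ is not assumed in Theorem C.
- The uniqueness proof covers all $\alpha\le0$. Uniqueness itself is known; see [3, 7].

Several ingredients are borrowed. Lemma 1 is a Keller–Osserman bound [9], and Lemma 2 is classical. Completing the square is Bogomolny's device [10], used with spatial impurities in [11]. The comparison with $|v|$, the evenness argument, the rescalings of $v$, and the construction of $y$ as a limit of minimizers follow [1]. The formulas in §6 come from the Flaschka–Newell Lax pair [12], in the real form used by Baik and Rains and in [13]. Everything we need from these sources is proved below.

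## 3. Three lemmas

Both problems are cases of
$$U''=U^3-p(t)U-g(t)\quad\text{on }\mathbb R,\tag{1}$$
with $p,g$ continuous. Minimality now refers to $\int(\frac12U'^2+\frac14U^4-\frac12pU^2-gU)$.

The function $v/\epsilon$ is a minimal solution for $(p,g)=(\mu/\epsilon^2,af/\epsilon^2)$. Equation (P) is the case $U=\sqrt2\,y$, $(p,g)=(-s,-\sqrt2\alpha)$. The rescaling $U\mapsto\lambda U(t_0+\lambda t)$ preserves minimality and replaces $(p,g)$ by $(\lambda^2p,\lambda^3g)$, evaluated at $t_0+\lambda t$.

**Lemma 1.** *If $U$ solves* (1)*, and $p\le M$ and $|g|\le M$ on $[t_0-1,t_0+1]$, then $|U(t_0)|\le M+3$.*

*Consequently, if $(p_n,g_n)\to(p,g)$ locally uniformly, any corresponding minimal solutions $U_n$ have a subsequence converging to a minimal solution for $(p,g)$.*

*Proof.* Take $t_0=0$, $A=M+3$ and $b=A/(1-t^2)$. Then $b''\le8b^3/A^2$ on $(-1,1)$. If $U>b$ somewhere, then $U-b$ has a positive interior maximum. At that point $U>b\ge A$ and $U''\le b''$, so
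$$U^3\le MU+M+8U^3/A^2\le(2M+8)U^3/A^2<U^3,$$
which is absurd. The same argument applies to $-U$.

Thus $U_n$, $U_n''$, and hence $U_n'$, are locally uniformly bounded. Apply the Arzelà–Ascoli theorem. The equation passes to the limit, as does the energy inequality for each fixed perturbation. ∎

Separation of variables gives the following fact.

**(R)** *For $m\ge0$, the bounded solutions on $\mathbb R$ of $\sqrt2\,U'=m-U^2$ are $\pm\sqrt m$ and the translates of $K_m$.*

**Lemma 2.** *Let $U$ be a minimal solution of $U''=U^3-mU$, with $m$ constant. If $m\le0$, then $U=0$. If $m>0$, then $U$ is $\pm\sqrt m$ or a translate of $\pm K_m$. In particular, if $U$ does not change sign, then $U\equiv\pm\sqrt{m_+}$.*

*Proof.* By Lemma 1, $U$ is bounded. If $m\le0$, then $(U^2)''\ge2U^4$. So $U^2$ is bounded and convex, hence constant, hence zero.

Let $m>0$. On $[-R,R]$, compare $U$ with the function that equals $\sqrt m$ on $[-R+1,R-1]$ and interpolates linearly to $U(\pm R)$. Letting $R\to\infty$ gives
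$$\int_{\mathbb R}\big(2U'^2+(U^2-m)^2\big)<\infty.$$
The conserved quantity $2U'^2-(U^2-m)^2$ is therefore zero. If $U^2=m$ somewhere, then $U$ is constant by ODE uniqueness. Otherwise $\sqrt2\,U'=\pm(m-U^2)$ with a fixed sign, and (R) applies to $\pm U$. ∎

**Lemma 3.** *Let $U$ be either $v/\epsilon$ with $a>0$, or a minimal solution of* (1) *with $g>0$ that is positive near $+\infty$. If $U(z)=0$, then $U(t)$ has the sign of $t-z$ for all $t$.*

*Proof.* It suffices to show that $U$ passes strictly from negative to positive at each zero $z$, since there can then be only one zero. In the first case we may assume $z\ge0$, by passing to $\hat v$. So $g>0$ on $(z,\infty)$ in both cases.

Replacing $U$ by $|U|$ on $(z,\infty)$ is admissible and changes the energy by $-2\int_z^\infty gU_-$. Hence $U\ge0$ there. At any zero we have $U''=-g$. It follows that $U>0$ on $(z,\infty)$, and that $U'(z)>0$ if $g(z)>0$.

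The remaining case is $U=v/\epsilon$ and $z=0$. There the same argument for $\hat v$ gives $v<0$ on $(-\infty,0)$. ∎

## 4. Proofs of Theorems A and B

Minimizers exist by the direct method. Indeed, $\mu\le-c<0$ outside a bounded interval $I$, so
$$\tfrac14u^4-\tfrac12(\mu+c)u^2\ge-C\mathbf 1_I.$$
Since $f\in L^2$, the energy $E$ is coercive on $H^1$. It is weakly lower semicontinuous by the same inequality and Fatou's lemma.

### 4.1. Theorem B

Put $\lambda=\epsilon^{2/3}\kappa^{-1/3}$ and $W(s)=\sqrt2\,w^+(s)=(\lambda/\epsilon)\,v(\xi+\lambda s)$. This is a minimal solution of (1) with
$$p(s)=\frac{\mu(\xi+\lambda s)}{\kappa\lambda}\to-s,\qquad g(s)=\frac{af(\xi+\lambda s)}\kappa\to\gamma:=\frac{af(\xi)}{\kappa}=-\sqrt2\alpha,$$
locally uniformly. For small $\epsilon$ we have $p\le p(-1)\le2$ on $[-1,\infty)$, and $g$ is uniformly bounded. Lemma 1 gives both the convergence and the bound
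$$|W|\le C\quad\text{on }[0,\infty),\tag{2}$$
with $C$ independent of $\epsilon$. For $w^-$, replace $v$ by $\hat v$. ∎

### 4.2. Theorem A(2)

Here $\gamma>0$. Fix $L$ with $\gamma L^2>8C$, and suppose $W\le0$ on $[0,2L]$. Since $p\le0$ there, we have $W''\le-g\le-\gamma/2$ for small $\epsilon$. Then
$$W(0)-2W(L)+W(2L)\le-\gamma L^2/2<-4C,$$
contrary to (2).

So $v$ is positive somewhere in $[\xi,\xi+2L\lambda]$. Applying this to $\hat v$ shows that $v$ is negative somewhere in $[-\xi-2L\lambda,-\xi]$. Thus $v$ has a zero $\bar x$ with $|\bar x|\le\xi+2L\lambda$. Lemma 3 gives the rest. ∎

### 4.3. Limits at scale $\epsilon$, and Theorem A(1)

Let $x_\epsilon\to x$. The function $v(x_\epsilon+\epsilon t)$ is a minimal solution of (1) with $p=\mu(x_\epsilon+\epsilon t)$ and $g=\epsilon af(x_\epsilon+\epsilon t)$. By Lemma 1, $v$ is bounded on $\mathbb R$ uniformly in $\epsilon$. Moreover, $v(x_\epsilon+\epsilon t)$ converges along subsequences to functions listed in Lemma 2, with $m=\mu(x)$.

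Suppose $a>0$ and $\bar x\to\ell$ along a sequence. Then $\ell\in[-\xi,\xi]$, and the sign of $v$ identifies the limits:
$$v(\bar x+\epsilon t)\to K_{\mu(\ell)}(t),\qquad v(x+\epsilon t)\to\sigma_\ell(x)\quad\text{if }x\ne\ell\text{ or }|x|\ge\xi.\tag{3}$$

Now suppose $a=0$. The limits of $v(\epsilon t)$ are nonzero, so $v\not\equiv0$ for small $\epsilon$. Since $|v|$ is also a minimizer, it is $C^1$, and any zero of $v$ would be double. ODE uniqueness excludes this, so we may take $v>0$. Lemma 2 then gives $v(x+\epsilon t)\to\sqrt{\mu_+(x)}$.

The energies of $v(|x|)$ and $v(-|x|)$ add up to $2E(v)$, so both functions are minimizers and are $C^1$. Hence $v'(0)=0$, and $v$ is even by ODE uniqueness. ∎

### 4.4. The position of the zero: Theorem A(3) and A(4)

Define the odd, integrable function
$$F=af+\frac{(\mu_+)'}{\sqrt2}.$$
For every $u\in H^1(\mathbb R)$,
$$E(u)+\int\frac{\mu_+^2}{4\epsilon}
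=\frac1{4\epsilon}\int\big(\sqrt2\,\epsilon u'+u^2-\mu_+\big)^2+\frac1{2\epsilon}\int\mu_-u^2-\int Fu .\tag{4}$$
To check this, expand the square and use $\int u^2u'=0$ and $-\int\mu_+u'=\int(\mu_+)'u$.

Fix $z\in(-\xi,\xi)$, and choose $u$ so that the square vanishes:
$$\sqrt2\,\epsilon u'=\mu_+-u^2,\qquad u(z)=0 .\tag{5}$$
Comparison with constants shows that $u$ exists on $\mathbb R$ and satisfies
$$0\le u(x)\operatorname{sgn}(x-z)\le\sqrt{\mu(0)}.$$
For fixed $x\ne z$, the functions $u(x+\epsilon t)$ are uniformly bounded and uniformly Lipschitz. Their subsequential limits solve $\sqrt2\,U'=\mu_+(x)-U^2$ and satisfy $(x-z)U\ge0$. By (R), $u(x)\to\sigma_z(x)$.

Where $d=|x|-\xi>0$, integrating (5) gives $|u|\le\sqrt2\,\epsilon/d$. In particular $u\in H^1$. Since $u$ is bounded, we also get $u^2\le C(\epsilon/d)^{3/2}$. Together with $\mu_-\le C\min(d,1)$, this yields
$$\frac1\epsilon\int\mu_-u^2\le C\sqrt\epsilon\int_0^\infty\min(r,1)\,r^{-3/2}\,dr=O(\sqrt\epsilon).$$

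Insert (4) into $E(v)\le E(u)$, and drop the two nonnegative terms on the left:
$$-\int Fv\le-\int Fu+O(\sqrt\epsilon).$$
If $\bar x\to\ell$ along a sequence, then (3) and dominated convergence give $\Phi(\ell)\le\Phi(z)$, where
$$\Phi(z):=-\int F\sigma_z=-2\int_{|z|}^\xi F\sqrt\mu=\frac{2\sqrt2}3\mu(z)^{3/2}-2a\int_{|z|}^\xi f\sqrt\mu .$$
Since $\Phi$ is continuous, we have proved:

> For every $a>0$, each limit point of $\bar x$ minimizes the even function $\Phi$ on $[-\xi,\xi]$.

If $a>a^*$, the definition of $a^*$ gives $\Phi(z)>\Phi(0)$ for $z\neq0$. Hence $\bar x\to0$.

If $0<a<a_*$, the definition of $a_*$ gives $\Phi(z)>0=\Phi(\pm\xi)$ for $|z|<\xi$. Choose between $v$ and $\hat v$ so that $\bar x\le0$. Then $\bar x\to-\xi$.

In both cases (3) gives the stated profiles.

The quotient defining $a_*$ is positive and continuous on $(-\xi,0]$. By l'Hôpital's rule it tends to $\kappa/(\sqrt2f(\xi))>0$ at $-\xi$, so $0<a_*<\infty$. Finally, if $f=-\mu'/2$, then $3|f|\sqrt\mu=(\mu^{3/2})'$ on $(-\xi,0)$, and both quotients are identically $\sqrt2$. ∎

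## 5. Proof of Theorem C, apart from the Airy asymptotics

**Behaviour at $+\infty$.** Let $y$ be any solution of (P) on $\mathbb R$. By Lemma 1 it is bounded on $[0,\infty)$. Fix a large $s$. On $|t-s|\le1$ put
$$h(t)=y(t)+\alpha/s,\qquad q(t)=t+2y(t)^2=s+O(1).$$
Then $q\ge\omega^2$, where $\omega=\sqrt{s/2}$. With $C$ independent of $s$, we have $|h|\le C$ and
$$|h''-qh|=|\alpha(1-q/s)|\le C/s.$$
The maximum principle gives
$$|h(t)|\le\frac{C}{s\omega^2}+C\,\frac{\cosh\omega(t-s)}{\cosh\omega}.$$
Taking $t=s$, we obtain
$$y(s)=|\alpha|/s+O(s^{-2})\qquad(s\to+\infty).\tag{6}$$

**Behaviour at $-\infty$.** Let $y$ be minimal, with $\pm y\ge0$ near $-\infty$. For $T<0$, the function $\sqrt{2/|T|}\;y(T+t|T|^{-1/2})$ is a minimal solution of (1) with
$$p=1-t|T|^{-3/2},\qquad g=-\sqrt2\alpha|T|^{-3/2}.$$
By Lemmas 1 and 2 it converges to the constant $\pm1$ as $T\to-\infty$. Its value and derivative at $t=0$ give
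$$y(T)\sim\pm\sqrt{|T|/2},\qquad y'(T)=o(|T|).\tag{7}$$

**Part (2).** By (6), $y\sim|\alpha|/s$ at $+\infty$, so $y$ is eventually positive. By Lemma 3, $y$ is negative to the left of its zero. Now apply (7).

**Existence.** Take $\mu=e^{-x^2}-\frac12$ and $f=xe^{-x^2}$, and choose $a\ge0$ to give the required $\alpha$ in Theorem B. By A(1) and A(2), we may choose minimizers with $v\ge0$ on $[0,\infty)$. Theorem B then gives a nonnegative minimal solution.

**Positivity and monotonicity.** Let $y\ge0$ be any minimal solution. It satisfies (6), and (7) with the plus sign. At a zero we would have $y'=0$ and $0\le y''=\alpha$. This forces $\alpha=0$ and $y\equiv0$, contrary to (7). So $y>0$.

The function $r=y'/y$ satisfies $r'=s+2y^2+\alpha/y-r^2$. Differentiating,
$$r''=1+(4y^2+|\alpha|/y)\,r-2rr' .$$
Thus $r$ has no nonnegative local maximum. Since $y\to\infty$ at $-\infty$ and $y\to0$ at $+\infty$, the function $r$ takes negative values arbitrarily far out in both directions. Hence $r<0$ everywhere.

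**Uniqueness.** Let $y_1,y_2$ be nonnegative minimal solutions, and put
$$J=y_1'y_2-y_1y_2'=y_2^2\,(y_1/y_2)'.$$
Then
$$J'=(y_1-y_2)\big(2y_1y_2(y_1+y_2)+|\alpha|\big).$$
Suppose $y_1>y_2$ somewhere. Since $y_1/y_2\to1$ at $-\infty$, there is a point $s_0$ where $y_1/y_2>1$ and $J>0$. By the two formulas, both $y_1/y_2$ and $J$ increase on $[s_0,\infty)$. There
$$0<J(s_0)\le J\le y_1(s_0)\,|y_2'|.$$
This is impossible, because $|y_2'|=-y_2'$ is integrable on $[s_0,\infty)$. So $y_1\le y_2$, and by symmetry $y_1=y_2$. ∎

## 6. The Airy asymptotics

Let $\alpha=0$, and let $y$ be the positive solution just constructed. It remains to prove $y\sim\operatorname{Ai}$. At this point [1] cites [4]; we give a direct proof. The only fact about $\operatorname{Ai}$ that we use is
$$\operatorname{Ai}(s)\sim\frac{e^{-\frac23s^{3/2}}}{2\sqrt\pi\,s^{1/4}}\qquad(s\to+\infty).$$

For $t\ge0$, the functions $Y(t)=y(s+t/\sqrt s)/y(s)$ take values in $(0,1]$. As $s\to+\infty$ they solve $Y''=(1+o(1))Y$, locally uniformly in $t$. They therefore converge in $C^1_{\rm loc}[0,\infty)$ to $e^{-t}$, the only bounded solution of $Y''=Y$ on $[0,\infty)$ with $Y(0)=1$. Hence
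$$y'(s)\sim-\sqrt s\,y(s).\tag{8}$$

**A Riccati equation.** Fix $T<0$. For $k\ge0$ and $s\ge T$, define $\rho(s,k)$ by
$$\partial_s\rho=y\,(1-\rho^2)-k\rho,\qquad\rho(T,k)=1 .\tag{9}$$
Then $0\le\rho\le1$, $\rho$ is smooth, and $\rho(s,0)=1$. For $k\ge1$ we have $\partial_s\rho\le y-\rho$. So $\rho\to0$ as $s\to+\infty$, uniformly in $k\ge1$.

Let $\mathcal L=\partial_s+k+2y\rho$. Differentiating (9) in $k$ gives $\mathcal L(\partial_k\rho)=-\rho$. This linear equation also has the explicit solution
$$Q=q_0+q_1\rho+q_2\rho^2,\qquad q_0=y'-ky,\quad q_1=k^2-s-2y^2,\quad q_2=y'+ky .$$
Indeed, with primes denoting $\partial_s$, equation (9) gives
$$\mathcal LQ=(q_0'+kq_0+yq_1)+\big(q_1'+2y(q_0+q_2)\big)\rho+(q_2'-kq_2+yq_1)\rho^2 .$$
The first and third coefficients equal $y''-sy-2y^3=0$, and the second equals $-1$.

Therefore $D=\partial_k\rho-Q$ solves $\mathcal LD=0$. Its initial value is
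$$D(T,k)=-k^2-c_T,\qquad c_T=2y'(T)-T-2y(T)^2,$$
and $c_T=o(|T|)$ by (7). Since $y\rho\ge0$,
$$|D(s,k)|\le(k^2+|c_T|)\,e^{-k(s-T)}.\tag{10}$$

**Integration in $k$.** Put
$$N=(k^2-s)\rho-Q=(ky-y')+2y^2\rho-(ky+y')\rho^2 .$$
Then
$$\partial_k\big(e^{ks-k^3/3}\rho\big)=e^{ks-k^3/3}(D-N).$$
Integrate over $k\in(0,\infty)$, using $\rho(s,0)=1$ and (10). For every $s\ge T$,
$$\Big|\int_0^\infty e^{ks-k^3/3}N\,dk-1\Big|\le\int_0^\infty(k^2+|c_T|)\,e^{kT}dk=\frac2{|T|^3}+\frac{|c_T|}{|T|}=:\delta_T .\tag{11}$$
Note that $\delta_T\to0$ as $T\to-\infty$.

**The limit $s\to+\infty$, with $T$ fixed.** By (8) and the decay of $y$ and $\rho$,
$$N=(1+o(1))\,(k+\sqrt s)\,y(s)\quad\text{uniformly for }k\ge1,$$
and $N=O(\sqrt s\,y(s))$ for $0\le k\le1$.

Substitute $k=\sqrt s+s^{-1/4}\tau$. For $k\ge0$,
$$ks-\frac{k^3}3-\frac23s^{3/2}=-\tau^2-\frac{\tau^3}{3s^{3/4}}\le-\frac23\tau^2 .$$
Dominated convergence therefore gives
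$$\int_0^\infty(k+\sqrt s)\,e^{ks-k^3/3}dk\sim2\sqrt\pi\,s^{1/4}e^{\frac23s^{3/2}}\sim\frac1{\operatorname{Ai}(s)} .$$
The range $k\le1$ contributes only $O(\sqrt s\,e^s)$, which is negligible. Hence the integral on the left of (11) equals $(1+o(1))\,y(s)/\operatorname{Ai}(s)$, and
$$\limsup_{s\to+\infty}\Big|\frac{y(s)}{\operatorname{Ai}(s)}-1\Big|\le\delta_T .$$
The left side does not depend on $T$. Letting $T\to-\infty$ gives $y\sim\operatorname{Ai}$ and completes the proof of Theorem C. ∎
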